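# Charged string solutions with dilaton and modulus fields as states of lowest mass

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the lowest mass at given charge in $D=4$ gravity coupled to scalars $\Phi$ and to an abelian gauge field with an arbitrary positive coupling function $f(\Phi)$. Without assuming any symmetry we derive the bound $M\ge w(\Phi_0)|q|$, where $w$ is the largest function satisfying $w^2+|\partial w|^2\le 1/f$. It holds on maximal slices, and on arbitrary slices that carry no magnetic field. For every $f$ it is attained by static multi-centre solutions. For the heterotic coupling $f=e^{-2\phi}+f_2(\varphi)$ with the full genus-one abelian threshold correction, the restrictions on the slice and on the magnetic field are removed, provided $e^{2\phi}f_2\le 1/25$ at infinity. The corresponding electric solutions have a weakly coupled core and are absolute minima of the energy. A non-negative potential vanishing in the vacuum changes neither the bound nor its optimal coefficient. On maximal slices the same is true of supergravity potentials with a supersymmetric Minkowski vacuum.

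## 1. Introduction

In string theory the gauge coupling is a function of scalar fields. A charged object can therefore lower its energy by displacing the dilaton and the moduli in its neighbourhood. How light it can become is a basic question about the effective action, since the answer decides which charged solutions are stable.

Cvetič and Tseytlin [1] studied this mechanism for a coupling function containing the modulus-dependent string loop correction. Working in flat space with spherical symmetry, they found electric and magnetic solutions of finite energy. The two-scalar electric solution was obtained to first order in the loop correction. Its stability was examined with a sufficient condition on linear perturbations, and the solution with the abelian sign of the correction was judged to be unstable. The inclusion of gravity was left open.

Further solitons of this type were found in [3]. The tree-level black holes [2] were extended to special forms of the threshold term in [4]. For general $f$, extremal black holes are described by a "fake superpotential" [5], which yields a mass bound for *spherically symmetric* black holes (see [6] for a review and recent work).

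Bounds that need no symmetry are known for constant $f$ [7] and for $f=e^{-2\alpha\phi}$ [8]. Nozawa and Shiromizu [9] started from a general $f(\phi)$ and required the Witten–Nester integrand to be a sum of squares of gravitino and dilatino variations. They found that this forces $f$ to be an exponential, so the loop-corrected coupling is not covered.

This leaves three questions. *(i)* Does a solution of lowest mass exist for every $f$ and every asymptotic value $\Phi_0$ of the scalars? *(ii)* Can a non-spherical, rotating or time-dependent configuration be lighter? *(iii)* What is the effect of a scalar potential?

We shall define $w(\Phi_0)$ as the minimum of a one-dimensional action and prove that the ADM energy $M$ and the electric charge $q$ obey
$$M\ \ge\ w(\Phi_0)\,|q| \tag{1.1}$$
in each of the following cases.

- **(A)** The function $f$ is arbitrary, the slice is maximal, and the potential obeys (2.5) below.
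- **(B)** The function $f$ and the slice are arbitrary, the magnetic field vanishes on the slice, and $V\ge0$.
- **(C)** The function $f$ is the abelian coupling of [1] with $e^{2\phi_0}f_2(\varphi_0)\le1/25$, the slice and all fields are arbitrary, and $V\ge0$.

Horizons and singular cores are allowed, under the conditions given in Section 3. The coefficient in (1.1) is optimal, and for $V=0$ equality is attained.

The argument applies the Gibbons–Hull inequality [7] to the auxiliary field $wD$, where $D$ is the electric displacement. This field has a divergence. The *inequality* $w^2+|\partial w|^2\le1/f$ guarantees that the remaining energy density dominates this divergence, so no dilatino identity is needed. The spinor inequality and the reduction of static solutions to a mechanical system are known tools, which we rederive in the form required. To our knowledge the sharp bound (1.1) for general $f$ without symmetry, and the results for the threshold-corrected coupling, are new.

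The paper is organised as follows. Section 2 describes the action. In Section 3 we derive a family of lower bounds on the mass. In Section 4 we find the best of them and the solutions that saturate it. Section 5 treats the dilaton–modulus coupling and proves case (C). Section 6 shows that the bound remains optimal in the presence of a potential, and Section 7 collects the conclusions.

## 2. Effective action and its couplings

### 2.1. Gauge coupling function

We use the action of [1], with Newton's constant set to one,
$$I=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big[R-2(\partial\Phi)^2-f(\Phi)F_{\mu\nu}F^{\mu\nu}-V(\Phi)\Big],\qquad u\equiv f^{-1/2}. \tag{2.1}$$
Here $\Phi=(\Phi_I)$ takes values in $\mathbb R^n$, and $f$ is smooth and positive. Electric–magnetic duality replaces $f$ by $1/f$, so every statement about general $f$ has a magnetic counterpart.

In the heterotic example $\Phi=(\phi,\varphi)$ and [10,1]
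$$f=e^{-2\phi}+f_2(\varphi),\qquad f_2=-b_0\Lambda+b_1,\qquad \Lambda=-\ln\big[2T\eta^4(T)\big],\qquad T=e^{2\varphi/\sqrt3}, \tag{2.2}$$
with $\eta(T)=e^{-\pi T/12}\prod_{n\ge1}(1-e^{-2\pi nT})$. For an abelian gauge group the generic signs are $b_0<0$, $b_1\ge0$. We assume these unless stated otherwise.

We shall need a bound on the slope of $f_2$. Modular invariance makes $\Lambda$ even in $\varphi$, so it is enough to take $T\ge1$. The function
$$T\frac{d\Lambda}{dT}=\frac\pi3T-1-8\pi\sum_{n\ge1}\frac{nT}{e^{2\pi nT}-1}$$
vanishes at $T=1$ and is strictly increasing. Hence
$$0\le T\frac{d\Lambda}{dT}\le\frac\pi3T-1\le\frac53\Big(\frac\pi3T-\ln2T\Big)\le\frac53\Lambda. \tag{2.3}$$
The third inequality holds because the minimum of the difference of its two sides is $\frac83-\frac53\ln\frac{15}\pi>0$. It follows that
$$f_2\ge f_2(0)>0,\qquad |f_2'|\le2\kappa f_2,\qquad \kappa^2=\tfrac{25}{27}. \tag{2.4}$$

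### 2.2. Scalar potential

Asymptotic flatness requires $V(\Phi_0)=0$. We assume either that $V\ge0$ or, more generally, that
$$V\ge2|\partial P|^2-6P^2,\qquad P\ge0,\qquad P=O(|\Phi-\Phi_0|^2), \tag{2.5}$$
for some locally Lipschitz function $P(\Phi)$. This is the Boucher–Townsend condition for positive energy, written as an inequality [11]. A non-negative potential corresponds to $P=0$. An $N=1$ supergravity potential with Kähler function $\mathcal G$ and a supersymmetric Minkowski vacuum corresponds to $P=e^{\mathcal G/2}$. Such a potential may be unbounded below.

## 3. General properties of charged configurations in curved space-time

### 3.1. Constraint equations

Let $\Sigma$ be a connected oriented space-like slice with metric $g$, scalar curvature $R$ and extrinsic curvature $K$. For any symmetric tensor $k$ put
$$p=k-g\,{\rm tr}\,k,\qquad \mu[k]=\tfrac12\big(R+({\rm tr}\,k)^2-|k|^2\big),\qquad J[k]={\rm div}\,p .$$
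Let $\Pi_I$ be the normal derivatives of the scalars, $D$ the electric field multiplied by $f$, and $B$ the magnetic field. With suitable sign conventions for $\Pi$ and $B$, the constraints are ${\rm div}D={\rm div}B=0$ and
$$\mu[K]=|\Pi|^2+|\nabla\Phi|^2+u^2D^2+fB^2+\tfrac12V,\qquad J[K]=2\Pi_I\nabla\Phi_I+2D\times B. \tag{3.1}$$

We take $\Sigma$ to be the union of a compact set, possibly with boundary, and one asymptotically flat end. The fields are smooth on $\Sigma$. In the end, $g-\delta$ and $\Phi-\Phi_0$ are $O(r^{-1})$. Their first derivatives, as well as $K,\Pi,D,B$, are $O(r^{-2})$, and $V(\Phi)$ is integrable. The fluxes of $D$ and $B$ at infinity are $4\pi q$ and $4\pi h$.

On a boundary component $S$, of area $|S|$, we denote by $\nu$ the unit normal pointing into $\Sigma$ and by $H={\rm div}_S\,\nu$ the mean curvature.

### 3.2. Spinor inequality

We use the Gibbons–Hull inequality in the following form. Let $k$ be a symmetric tensor and $X,Y$ two vector fields, all locally Lipschitz and $O(r^{-2})$. They need not be the physical fields. Suppose that, almost everywhere,
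$$\mu[k]-X^2-Y^2\ \ge\ \Big(|J[k]-2X\times Y|^2+4({\rm div}X)^2+4({\rm div}Y)^2\Big)^{1/2}. \tag{3.2}$$
Suppose also that each boundary component either satisfies, for one choice of sign,
$$H\pm{\rm tr}_Sk\le0, \tag{3.3}$$
or is a two-sphere on which
$$\tfrac12H+\Big(\tfrac14|p\cdot\nu|^2+X_\nu^2+Y_\nu^2\Big)^{1/2}\le\big(4\pi/|S|\big)^{1/2}. \tag{3.4}$$
Then
$$M\ge\big(Q_X^2+Q_Y^2\big)^{1/2}, \tag{3.5}$$
where $4\pi Q_X$ and $4\pi Q_Y$ are the fluxes of $X$ and $Y$ at infinity. Condition (3.3) is that of [7]. Conditions of the type (3.4) are due to Herzlich and, with charge, to Raulot [12].

To derive (3.5), take the five anticommuting hermitian matrices $\gamma_i=\sigma_i\otimes\sigma_3$, $\gamma_4=1\otimes\sigma_1$, $\gamma_5=1\otimes\sigma_2$. Set $\gamma^{ij}=\frac12[\gamma^i,\gamma^j]$ and
$$\hat\nabla_j=\nabla_j+A_j,\qquad A_j=\tfrac12k_{jl}\gamma^l+\tfrac12(X\cdot\gamma)\gamma_j\gamma_4+\tfrac12(Y\cdot\gamma)\gamma_j\gamma_5,\qquad L=\gamma^j\hat\nabla_j .$$
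Using $\gamma^{ij}\gamma_l\gamma_j=-2\delta^i_l$ one finds
$$Z^i\equiv\gamma^{ij}A_j=-\tfrac12p^{il}\gamma_l-X^i\gamma_4-Y^i\gamma_5,$$
$$A_i^\dagger Z^i=\tfrac14\big(({\rm tr}\,k)^2-|k|^2\big)-\tfrac12(X^2+Y^2)-(X\times Y)\cdot\gamma .$$
Let $\mathcal N^i=-{\rm Re}\,\psi^\dagger\gamma^{ij}\hat\nabla_j\psi$. Since $Z^i$ is hermitian and $\gamma^{ij}\nabla_i\nabla_j=-R/4$,
$$\nabla_i\mathcal N^i=|\hat\nabla\psi|^2-|L\psi|^2+\psi^\dagger\mathcal R\psi,\qquad \mathcal R=\tfrac14R+A_i^\dagger Z^i-\nabla_iZ^i. \tag{3.6}$$
Explicitly,
$$2\mathcal R=\mu-X^2-Y^2+(J-2X\times Y)\cdot\gamma+2\gamma_4\,{\rm div}X+2\gamma_5\,{\rm div}Y,$$
so (3.2) says that $\mathcal R\ge0$.

On the boundary,
$$\mathcal N_\nu={\rm Re}\,\psi^\dagger\Big[\mathcal D-\tfrac12H+\tfrac12p_{\nu l}\gamma^l+X_\nu\gamma_4+Y_\nu\gamma_5\Big]\psi,$$
where $\mathcal D$ is the Dirac operator of $S$. It anticommutes with $\gamma_\nu$ and commutes with $\gamma_4$. In the case (3.3) we impose $\gamma_\nu\psi=\pm\psi$, which gives $\mathcal N_\nu=-\frac12(H\pm{\rm tr}_Sk)|\psi|^2\ge0$. In the case (3.4) we require $\psi|_S$ to lie in the positive spectral subspace of $\mathcal D$. On a two-sphere every eigenvalue satisfies $\lambda^2\ge4\pi/|S|$ [13], so again $\oint_S\mathcal N_\nu\ge0$. Thus, in $L^2$ norms,
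$$\oint_\infty\mathcal N\ \ge\ \|\hat\nabla\psi\|^2-\|L\psi\|^2 . \tag{3.7}$$

Let $\mathcal H$ be the completion, in the norm $\|\nabla\psi\|+\|\psi/(1+r)\|$, of the compactly supported spinors obeying these boundary conditions. Since $A_j=O(r^{-2})$ and $\Sigma$ is connected, Hardy's inequality bounds this norm by a multiple of $\|\hat\nabla\psi\|$. By (3.7), $L:\mathcal H\to L^2$ is injective with closed range. The same holds for the operator $L_0$ with $X=Y=0$, because (3.2)–(3.4) remain true when $X$ and $Y$ are dropped.

Conjugation by $\gamma_4$ turns $L_0$ and its boundary conditions into their adjoints. An element of the cokernel therefore gives a weak solution $\psi\in L^2$ of $L_0\psi=0$. Both boundary conditions are elliptic, so such a solution is locally $H^1$ up to the boundary and obeys them [14]. Apply (3.7) to $\zeta\psi$, with a cut-off $\zeta\to1$. This gives $\|\zeta\psi\|_{\mathcal H}\le C\|\,|\nabla\zeta|\psi\|\to0$, so $\psi=0$ and $L_0$ is invertible.

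The difference $L-L_0$ is multiplication by an $O(r^{-2})$ matrix and is compact. Hence $L$ has index zero and is invertible too. We can therefore solve $L\psi=0$ with $\psi-\psi_0\in\mathcal H$, where $\psi_0$ is a constant unit spinor near infinity and vanishes near the boundary.

Choose $\psi_0$ to be an eigenvector of $Q_X\gamma_4+Q_Y\gamma_5$ with negative eigenvalue (of $\gamma_4$, if both charges vanish). Then $\psi_0^\dagger\gamma_l\psi_0=0$, and Witten's surface integral [7] equals $4\pi[M-(Q_X^2+Q_Y^2)^{1/2}]$. Approximating $\psi-\psi_0$ by compactly supported spinors in (3.7) proves (3.5).

### 3.3. Lower bounds on the mass

We call a locally Lipschitz function $v(\Phi)\ge0$ a *subsolution* if, almost everywhere,
$$v^2+|\partial v|^2\le u^2. \tag{3.8}$$
Since $u^2-v^2$ is continuous, the rate of change of $v$ along any curve in field space is then at most $(u^2-v^2)^{1/2}$ per unit length. Put
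$$X=vD,\qquad \hat D=(u^2-v^2)^{1/2}D .$$
The Gauss law gives $|{\rm div}X|\le|\hat D\cdot\nabla\Phi|$, and $Q_X=v(\Phi_0)q$.

*Maximal slices.* Let ${\rm tr}K=0$, so that $R\ge2\mu[K]$. Choose $k=P(\Phi)g$ and $Y=0$. Then $\mu[k]=\frac12R+3P^2$ and $J[k]=-2\nabla P$. From (3.1) and (2.5),
$$\mu[k]-X^2\ \ge\ |\nabla\Phi|^2+\big(\hat D^2+\tfrac12V+3P^2\big)\ \ge\ 2|\nabla\Phi|\big(\hat D^2+\tfrac12V+3P^2\big)^{1/2}\ \ge\ 2\big(({\rm div}X)^2+|\nabla P|^2\big)^{1/2}.$$
This is (3.2), and so
$$M\ge v(\Phi_0)|q|. \tag{3.9}$$

*Arbitrary slices.* Let $V\ge0$, and suppose that $v$ also satisfies the dual inequality
$$(fv)^2+|\partial(fv)|^2\le f. \tag{3.10}$$
Choose $k=K$ and $Y=fvB$, and put $\hat B=f(u^2-v^2)^{1/2}B$. By (3.10), $|{\rm div}Y|\le|\hat B\cdot\nabla\Phi|$. Also $D\times B-X\times Y=\hat D\times\hat B$. Hence (3.2) follows from the algebraic inequality
$$|\Pi|^2+|\nabla\Phi|^2+\hat D^2+\hat B^2\ \ge\ 2\Big(|\Pi_I\nabla\Phi_I+\hat D\times\hat B|^2+|\hat D\cdot\nabla\Phi|^2+|\hat B\cdot\nabla\Phi|^2\Big)^{1/2}. \tag{3.11}$$

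To prove (3.11), write the square root as the scalar product of the vector $(\Pi_I\nabla\Phi_I+\hat D\times\hat B,\ \hat D\cdot\nabla\Phi_I,\ \hat B\cdot\nabla\Phi_I)$ with a unit vector. Parametrise the latter as $(\xi,\ c\lambda_I\cos\theta_I,\ c\lambda_I\sin\theta_I)$, with $\xi^2+c^2=1$ and $\sum\lambda_I^2=1$. Define
$$D_I=\lambda_I(\hat D\cos\theta_I+\hat B\sin\theta_I),\qquad B_I=\lambda_I(\hat B\cos\theta_I-\hat D\sin\theta_I).$$
The difference of the two sides of (3.11) is then
$$\sum_I\Big[\,|\nabla\Phi_I-\Pi_I\xi-cD_I|^2+(c\Pi_I-\xi\cdot D_I)^2+|B_I-\xi\times D_I|^2\Big]\ge0 .$$
We conclude that
$$M\ge v(\Phi_0)\big(q^2+f^2(\Phi_0)h^2\big)^{1/2}. \tag{3.12}$$
If $B=0$ on $\Sigma$, condition (3.10) is never used, and (3.9) holds for every subsolution.

*Horizons and cores.* In these statements the boundary must obey (3.3) or (3.4) for the chosen $k,X,Y$. Condition (3.3) covers minimal surfaces when $k=Pg$, and future or past apparent horizons when $k=K$. For a singular core some condition like (3.4) is unavoidable, since otherwise the core could hide a negative mass.

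We call a configuration *admissible* if, for every small $\epsilon>0$, its singularities and inner ends can be cut off by surfaces obeying (3.3) or (3.4) with $v$ replaced by $(1-\epsilon)v$. This replacement preserves (3.8) and (3.10). Letting $\epsilon\to0$ gives (3.9) and (3.12) for all admissible configurations. A configuration that is admissible for $v$ is admissible for every smaller subsolution. In (1.1) admissibility is understood with $v=w$.

## 4. Case of zero potential: solutions of lowest mass for a general coupling

### 4.1. Mechanical problem

Consider the radial action for extremal black holes [5], with the end point left free:
$$w(\Phi_0)=\inf\ \frac12\int_0^\infty d\tau\,\Big(U'^2+|\Phi'|^2+e^{2U}u^2(\Phi)\Big),\qquad U(0)=0,\quad\Phi(0)=\Phi_0. \tag{4.1}$$
We treat it by the standard methods of optimal control [15]. These require neither an attractor point nor smoothness of $w$.

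The trial path $\Phi=\Phi_0$, $e^{-U}=1+u(\Phi_0)\tau$ shows that $w\le u$. A minimising sequence has derivatives bounded in $L^2$, so a subsequence converges uniformly on bounded intervals. By weak lower semicontinuity and Fatou's lemma the limit is a minimiser. Thus *the infimum is attained for every $f$ and $\Phi_0$*, and $w>0$.

A minimiser is smooth and obeys
$$U''=e^{2U}u^2,\qquad \Phi''=e^{2U}u^2\,\partial\ln u,\qquad U'^2+|\Phi'|^2=e^{2U}u^2. \tag{4.2}$$
The last equation holds because the conserved mechanical energy is integrable on the half-line and so vanishes.

The function $U'$ is increasing and square integrable, so it tends to zero. The tail of a minimiser is again a minimiser. Shifting $U$ by a constant $c$, with a compensating rescaling of $\tau$, multiplies the action by $e^c$. These three facts give
$$\omega(\tau)\equiv-U'=\int_\tau^\infty e^{2U}u^2\,d\tau=e^{U}w(\Phi(\tau)). \tag{4.3}$$
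In particular $(1/\omega)'=u^2/w^2\ge1$, so that $\tau\omega<1$.

Next we show that $w$ is a subsolution. Let $\Phi_1$ lie at distance $d$ from $\Phi_0$, and let $c\ge0$. Move at zero mechanical energy along the straight segment from $(0,\Phi_0)$ to $(-cd,\Phi_1)$, and then follow a minimiser. This gives
$$w(\Phi_0)\le d\,(1+c^2)^{1/2}\max u+e^{-cd}w(\Phi_1),$$
where the maximum is taken over the segment. For $c=0$ we learn that $w$ is locally Lipschitz. At a point of differentiability, the limit $d\to0$ gives $|\partial w|\le u(1+c^2)^{1/2}-cw$. Minimising over $c$ yields (3.8).

At such a point, differentiation of (4.3) at $\tau=0$ gives $\partial w\cdot\Phi'=-(u^2-w^2)$. Together with $|\Phi'|^2=u^2-w^2\ge|\partial w|^2$, this implies
$$\Phi'(0)=-\partial w,\qquad w^2+|\partial w|^2=u^2. \tag{4.4}$$
So $w$ is a fake superpotential in the sense of [5], defined on the whole field space.

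Finally, let $v$ be any subsolution. Along a minimiser, the Cauchy–Schwarz inequality and (4.2) give $-(e^Uv)'\le e^{2U}u^2$. Moreover $e^Uv\le e^Uu$, which tends to zero along some sequence $\tau\to\infty$. Integration gives
$$v(\Phi_0)\le w(\Phi_0). \tag{4.5}$$
Thus $w$ is the largest subsolution. Taking $v=w$ in Section 3.3 proves (1.1) in cases (A) and (B).

### 4.2. Multi-centre solutions and their stability

Let $V=0$. For a static metric $-e^{2U}dt^2+e^{-2U}d\vec x^{\,2}$ and an electrostatic potential $\chi$, the field equations are
$$\Delta U=fe^{-2U}|\nabla\chi|^2,\qquad \Delta\Phi=-\tfrac12\,\partial f\,e^{-2U}|\nabla\chi|^2,\qquad \nabla\cdot(fe^{-2U}\nabla\chi)=0,$$
$$\nabla_iU\nabla_jU+\nabla_i\Phi\cdot\nabla_j\Phi=fe^{-2U}\nabla_i\chi\nabla_j\chi ,$$
with flat derivatives. Following the null geodesic method [16], let all fields depend on one harmonic function:
$$U=U(\tau),\quad\Phi=\Phi(\tau),\quad\chi=w(\Phi_0)-\omega(\tau),\qquad \tau=\sum_\alpha\frac{q_\alpha}{|\vec x-\vec x_\alpha|},\quad q_\alpha>0. \tag{4.6}$$
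Since $\chi'=e^{2U}u^2$, the field equations reduce to (4.2). The total charge is $q=\sum q_\alpha$. From $U'(0)=-w(\Phi_0)$ we read off $M=w(\Phi_0)q$, which is equality in (1.1).

We must still check that these solutions are admissible. On a small sphere $|\vec x-\vec x_\alpha|=\rho$,
$$\tfrac12H=e^U\big(\rho^{-1}-\omega|\partial_\rho\tau|\big),\qquad w|D_\nu|=e^U\omega|\partial_\rho\tau| .$$
For $v=(1-\epsilon)w$ the left side of (3.4) is therefore $\rho^{-1}e^U(1-\epsilon\,\omega\rho|\partial_\rho\tau|)$. Over the sphere $\tau$ varies only by $O(\rho)$, and $\omega$ decreases with $\tau$. The right side of (3.4) is thus at least $\rho^{-1}\min e^{U}\ge\rho^{-1}e^U(1-C\omega\rho)$. Since $|\partial_\rho\tau|\simeq q_\alpha/\rho^2$, condition (3.4) holds for small $\rho$.

Hence *for every $f$ and $\Phi_0$ the solutions (4.6) minimise the mass at given charge among all admissible configurations of types (A) and (B)*. This is the sense in which we call them stable.

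If $u/w$ is bounded along the trajectory, as it is for the abelian coupling (2.2), then $\tau\omega$ stays away from zero as $\tau\to\infty$. In that case (3.4) holds with a finite relative margin. Any deformation that changes its two sides by a vanishing relative amount at the centres is then admissible, however large it is elsewhere.

### 4.3. Flat space-time

Without gravity one sets $U=0$ in (4.1). Call the resulting infimum $W(\Phi_0)$. Whenever it is finite, the arguments of Section 4.1 show that it is attained, that $|\partial W|\le u$, and that $W\to0$ along a minimiser.

Consider any configuration with point charges at which $W(\Phi)\to0$. Its energy obeys the usual Bogomol'nyi estimate (cf. [1,3])
$$\mathcal E\ge\frac1{8\pi}\int\big(|\nabla\Phi|^2+u^2D^2\big)\ge\frac1{4\pi}\Big|\int{\rm div}(WD)\Big|=W(\Phi_0)|q| . \tag{4.7}$$
The minimiser, with $\tau=|q|/r$, saturates it.

For the abelian coupling (2.2) we have $u\le e^\phi$, so $W\le e^{\phi}$ is finite. If $\varphi_0\neq0$ then $f_2'(\varphi_0)\ne0$, and both scalars vary along the minimiser. *Stable two-scalar electric solutions therefore exist in the abelian case.* The opposite conclusion in Section 5.2 of [1] was drawn from the failure of a pointwise condition that is sufficient for stability but not necessary.

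## 5. Case of zero potential: threshold-corrected dilaton–modulus coupling

### 5.1. Estimates of the mass

For the coupling (2.2) introduce
$$y=e^{2\phi}f_2(\varphi),\qquad z=\frac y{1+y},\qquad a=\partial\ln u .$$
Thus $y$ is the ratio of the loop term to the tree-level term. By (2.4),
$$a_\phi=1-z,\qquad|a_\varphi|\le\kappa z,\qquad |a|^2\le n(z)\equiv(1-z)^2+\kappa^2z^2\le1. \tag{5.1}$$
For $0\le z\le1$ one has $n(z)\le\kappa^2$ precisely when $z\ge1/26$, that is, when $y\ge1/25$.

For $v>0$, conditions (3.8) and (3.10) read
$$1+|\partial\ln v|^2\le u^2/v^2,\qquad 1+|\partial\ln v-2a|^2\le u^2/v^2. \tag{5.2}$$
The function $v=u/\sqrt2$ satisfies both. Hence $w\ge u/\sqrt2$, and for every $\Phi_0$ and arbitrary admissible data
$$M^2\ge\tfrac12\big[q^2/f(\Phi_0)+h^2f(\Phi_0)\big]. \tag{5.3}$$

For a better subsolution take $v=e^\phi/\sqrt{2G(y)}$. Since $\kappa<1$, it satisfies (3.8) if
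$$2G^3-(1+y)\big[G^2+(G-yG')^2+(yG')^2\big]\ge0 .$$
For $y\ge1$ choose $G=1+y$, which is $v=u/\sqrt2$. For $y\le1$ choose $G=1+\frac12y+\frac12y^2$. The expression above is then $\frac14y^2(12+5y-3y^2-3y^3+y^4)$, which is non-negative for $|y|\le1$.

For an upper bound, insert in (4.1) the tree-level path $U=\phi-\phi_0=-\frac12\ln(1+\sqrt2e^{\phi_0}\tau)$, $\varphi=\varphi_0$. Together with (4.5) this gives
$$G(y)^{-1/2}\ \le\ \sqrt2\,e^{-\phi}w\ \le\ \frac12+\frac{\ln(1+y)}{2y}. \tag{5.4}$$
In particular, for $y_0\equiv y(\Phi_0)\le1$ the electric solution has mass
$$M=\frac{|q|e^{\phi_0}}{\sqrt2}\Big(1-\frac{y_0}4+\delta\Big),\qquad-\frac{y_0^2}4\le\delta\le\frac{y_0^2}6. \tag{5.5}$$

For magnetic charge, $u$ is replaced by $f^{1/2}$, and the constant $f_2(0)^{1/2}$ is a subsolution. By (4.3), $(e^{-U})'=w\ge f_2(0)^{1/2}$. The one-centre solution thus has an infinite throat of radius at least $|h|f_2(0)^{1/2}$. Its mass is finite, with $\frac12f(\Phi_0)\le M^2/h^2\le f(\Phi_0)$. In flat space the magnetic energy diverges whenever $f_2(0)>0$ [1], so gravity removes that restriction on the threshold parameters.

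For the non-abelian signs $b_0>0$, $b_1\le0$, the function $f$ is positive only where $y>-1$. Take $\varphi_0\ge0$. The replacement $\phi\to\min(\phi,\phi_0)$, $\varphi\to\min(|\varphi|,\varphi_0)$ does not increase the action (4.1), and it keeps $f\ge f(\Phi_0)$. A minimiser therefore exists. Cases (A) and (B) and the estimate (5.4) then hold for abelian configurations taking values in this region. We now return to the abelian signs.

### 5.2. Core of the electric solution

Put $\sigma=u^2/w^2-1$. We shall use three properties of this function:
$$1-2z\le\sigma\le1;\qquad \sigma>\kappa^2\ \ {\rm for}\ \ y\le\tfrac1{25};\qquad \sigma<\kappa^2\ \ {\rm at}\ \ y=\tfrac1{10}. \tag{5.6}$$
The first restates $u/\sqrt2\le w\le e^\phi/\sqrt2$. For the second, the upper bound in (5.4) is at most $1-y/5$ in this range, so $1+\sigma\ge2/(1+\frac35y)>\frac{52}{27}$. For the third, the lower bound in (5.4) gives $1+\sigma\le\frac{211}{110}<\frac{52}{27}$.

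Parametrise a minimiser by $s=-U$. Equations (4.2) and (4.3) give
$$\frac{d\ln\omega}{ds}=-(1+\sigma)\ge-2,\qquad \frac{d\ln w}{ds}=-\sigma,\qquad\Big|\frac{d\Phi}{ds}\Big|^2=\sigma . \tag{5.7}$$
Since $\omega\to0$, it follows that $s\to\infty$ and $\Phi'\to0$. Integrating $\Phi''=U''a$ from the core outwards, we find
$$\frac{d\Phi}{ds}=-\langle a\rangle,\qquad\langle\,\cdot\,\rangle\equiv\frac1\omega\int_0^\omega(\,\cdot\,)\,d\omega, \tag{5.8}$$
where the average is over the remaining part of the trajectory. With $\bar z=\langle z\rangle$ this gives
$$\frac{d\phi}{ds}=-(1-\bar z),\qquad\Big|\frac{d\varphi}{ds}\Big|\le\kappa\bar z,\qquad\sigma\le n(\bar z). \tag{5.9}$$

Both $\phi$ and $w$ therefore decrease towards the core. Suppose that $w$ had a positive limit. Then $f\le w^{-2}$ would be bounded, and $1-z=e^{-2\phi}/f$ would stay away from zero. By (5.9), $\phi\to-\infty$, which contradicts the boundedness of $f$. Hence $w\to0$, and $u\le\sqrt2\,w\to0$. *The gauge coupling vanishes in the core for every $\Phi_0$.*

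We can say more if the trajectory starts in the region
$$\Omega=\{\,y\le\tfrac1{10},\ \ \sigma>\kappa^2\,\},$$
which contains all points with $y\le1/25$. At the start $n(\bar z)>\kappa^2$, so $\bar z<1/26$. As long as $y\le1/10$, we have $n(\bar z)\ge1-2z\ge\frac9{11}>n(\frac18)$. By continuity $\bar z$ then stays below $1/8$, and so
$$\frac{d\ln y}{ds}\le-2(1-\bar z)+2\kappa^2\bar z\le-\frac32 .$$
The condition $y\le1/10$ is therefore preserved for all $s$, and $y\le y_0e^{-3s/2}$.

Comparing with (5.7), the values $(y_1,\omega_1)$ at any later point obey $y_1\le y\,(\omega_1/\omega)^{3/4}$. Averaging gives
$$\bar z\le\langle y\rangle\le\tfrac47\,y. \tag{5.10}$$
Integrating (5.9), we find that $\varphi$ and $\phi-U$ have finite limits in the core, and that everywhere
$$|\varphi-\varphi_0|\le\tfrac8{21}y_0,\qquad|\phi-\phi_0-U|\le\tfrac8{21}y_0. \tag{5.11}$$
The string coupling thus vanishes at the centres while the modulus hardly moves. This behaviour, seen at first order in flat space in [1], holds for the exact gravitating solution of lowest mass.

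### 5.3. Stability on arbitrary slices

To prove case (C) we need a function that satisfies both inequalities (5.2) and equals $w$ at $\Phi_0$.

We first show that $w$ itself satisfies both almost everywhere in $\Omega$. At a point of differentiability, (4.4) and (5.8) give $\partial\ln w=\langle a\rangle$, and the first inequality in (5.2) is an equality. The second is then equivalent to $a\cdot(\langle a\rangle-a)\ge0$. In $\Omega$ we have $z\le\frac1{11}$, and (5.10) gives $\bar z\le\frac{22}{35}z$. Therefore
$$a\cdot(\langle a\rangle-a)\ \ge\ (1-z)(z-\bar z)-z(z+\bar z)\ =\ z-\bar z-2z^2\ \ge\ \Big(1-\frac{22}{35}-\frac2{11}\Big)z\ >0 .$$

Now define
$$v=\begin{cases}\min\big(w,\ u/\sqrt{1+\kappa^2}\,\big),&y\le1/10,\\[2pt] u/\sqrt{1+\kappa^2},&y\ge1/10 .\end{cases} \tag{5.12}$$
By the last property in (5.6) the two definitions agree near $y=1/10$, so $v$ is locally Lipschitz. In $\Omega$ it equals $w$. Outside $\Omega$ it equals $u/\sqrt{1+\kappa^2}$, so that $\partial\ln v=a$ almost everywhere. There $y>1/25$, hence $|a|\le\kappa$, and both inequalities (5.2) hold again.

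We may now apply (3.12). *If $y_0\le1/25$ and $V\ge0$, every admissible configuration obeys*
$$M\ge w(\Phi_0)\big(q^2+f^2(\Phi_0)h^2\big)^{1/2}. \tag{5.13}$$
This proves case (C). The condition $y_0\le1/25$ concerns only the vacuum. In the interior the scalars may take any values, and $K$, $\Pi$ and $B$ are restricted only by the constraints. For $V=0$ and $h=0$ the solutions (4.6) give equality.

Parameters of the size considered in [1] lie inside this range. For example, $-b_0=b_1=1/100$, $\phi_0=0$ and $T_0=1.2$ give $y_0\approx0.014$.

## 6. Optimality of the bound in the presence of a scalar potential

The potential does not enter $w$, so one might expect that a better coefficient exists when $V\neq0$. We now show that it does not, even among smooth black hole data.

Consider time-symmetric spherical data with metric $(1-2m/r)^{-1}dr^2+r^2d\Omega_2^2$. Measuring $r$ and $m$ in units of $|q|$, the constraint (3.1) becomes
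$$\frac{dm}{dr}=\tfrac12r(r-2m)|\partial_r\Phi|^2+\frac{u^2}{2r^2}+\tfrac14q^2r^2V . \tag{6.1}$$
For a prescribed profile $\Phi(r)$ this equation is linear in $m$.

Start with $V=0$ and the one-centre solution (4.6), whose mass function we call $m_0$. Its area radius $r=e^{-U}/\tau$ decreases with $\tau$, because $\tau\omega<1$. One finds
$$0<r-2m_0=r(1-\tau\omega)^2\le-\tau\,\frac{dr}{d\tau}.$$
Since $r$ is positive, the last expression cannot stay away from zero as $\tau\to\infty$. Hence $r-2m_0$ takes arbitrarily small values.

Keep the same profile and raise the mass at infinity to $w(\Phi_0)+\epsilon$. By (6.1),
$$m-m_0=\epsilon\,\exp\int_r^\infty r|\partial_r\Phi|^2dr\ \ge\ \epsilon .$$
Therefore $r-2m<0$ at some radius $r_1$.

Next cut off $\Phi-\Phi_0$ smoothly between $r=\ell$ and $r=2\ell$. This changes the coefficients of (6.1) by $O(1/\ell)$ in $L^1(r_1,\infty)$. Then restore the potential. It vanishes for $r>2\ell$, so at fixed $\ell$ its contribution is $O(q^2)$. For large $\ell$ and sufficiently small $|q|$, the solution with the same mass at infinity still has $r-2m<0$ at $r_1$.

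Thus $r-2m$ has an outermost zero. By Sard's theorem this zero is simple after an arbitrarily small change of $\epsilon$. The region outside it is a smooth solution of the constraints, bounded by a minimal sphere, with $M=(w(\Phi_0)+\epsilon)|q|$.

These data have $K=B=0$, so they meet the conditions on the slice in all three cases (A)–(C). In each case, therefore,
$$\inf\frac M{|q|}=w(\Phi_0). \tag{6.2}$$
For $V=0$ this holds at every fixed charge, while for $V\ne0$ the infimum is taken over all charges. In particular, static black holes with a regular non-degenerate horizon and a non-negative dilaton potential, such as those of [17], cannot be lighter than the extremal solution of the massless theory.

## 7. Concluding remarks

We have shown that the largest solution of $w^2+|\partial w|^2\le1/f$ gives the optimal lower bound on the mass-to-charge ratio, with no assumption of spherical symmetry or supersymmetry. For every coupling function and $V=0$ the bound is saturated by static solutions with any number of centres. It applies to non-spherical and rotating black holes whenever they admit a maximal slice bounded by minimal surfaces.

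For the threshold-corrected heterotic coupling at weak asymptotic coupling, the electric solutions minimise the energy among all admissible initial data. Their mass is given by (5.5) and their core is described by (5.11). The abelian sign of the threshold correction is compatible with stability, both with and without gravity.

The results have the following limitations. For a general $f$ we have not proved (1.1) on non-maximal slices that carry a magnetic field. There we have only (3.12), for functions obeying both (3.8) and (3.10). Stability means that the conserved energy is minimal; we have not studied the decay of perturbations or classified all cases of equality. Gaugino condensation potentials with a negative vacuum energy, axionic couplings, and $\alpha'$ corrections (which matter near a singular core) are outside the present analysis.

A natural next step is to consider several gauge fields, for which a charge vector can split into non-parallel parts. Another is to add the horizon area to (1.1), which would give a Penrose inequality for a general coupling function.
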